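\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cF}{{\cal F}}
\begin{document}

\title{$c$-Axis Penetration Depth and Critical Current:\\
Bounds to All Orders in the Interlayer Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At second order in the interlayer hopping, the $c$-axis critical current $j_c$ of a layered superconductor equals $j_J=\hbar c^2/8\pi e d\lambda_c^2$, where $\lambda_c$ is the penetration depth and $d$ the layer spacing. We determine what survives of this relation in a BCS stack with a given gap, any number of layers, and static hopping of any strength and degree of disorder. When the gap commutes with the normal-state Hamiltonian, we prove that $j_J/[3(1+4\epsilon)]\le j_c\le(4+2\sqrt2)j_J$ at every temperature, with $\epsilon$ the ratio of hopping to gap. Both bounds are optimal up to numerical factors. If the scattering merely preserves the sign of the gap, the lower bound persists, the upper bound acquires a temperature-dependent constant, and the phase-dependent free energy is within a factor of three of that of a ferromagnetic $XY$ model with the same $\lambda_c$. If the scattering reverses the sign of the gap, $j_c\lambda_c^2$ can be arbitrarily large.
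\end{abstract}
\maketitle

{\it Introduction.}
The most anisotropic cuprates behave along the $c$-axis as stacks of Josephson junctions \cite{KM}. Their interlayer coupling can be measured through the penetration depth $\lambda_c$, a linear response coefficient, or through the critical current $j_c$, a nonlinear one. The two are usually converted into each other by the Lawrence-Doniach relation \cite{LD} $j_c=j_J$, where
\begin{equation}
j_J\equiv\frac{\hbar c^2}{8\pi e d\lambda_c^2}.
\label{eq:jJ}
\end{equation}
Radtke and Kostur \cite{RK} obtained $j_c\propto1/\lambda_c^2$ microscopically in the incoherent hopping model \cite{Rojo} and suggested that it is generic for weakly coupled layers. Their calculation stops at second order in the hopping, as does much of the later work on $\lambda_c(T)$ \cite{later}. It gives no estimate of the error, and it does not apply once the hopping is comparable to the gap.

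Beyond second order, the general results known to us concern one junction between two superconductors. Beenakker \cite{Been} solved the short junction, and Arnold and Klemm \cite{AK} the coherent junction between two layered half-spaces. Titov {\it et al.} \cite{Titov} showed that the energy of a time-reversal-symmetric $s$-wave junction is lowest at zero phase. Recently Akhmerov \cite{Akh} wrote the free energy of any such junction in terms of frequency-dependent transmission eigenvalues and bounded its quartic coefficient. He noted that a bulk superconductor, whose phase takes more than two values, would require an extension of this representation. A layered crystal is such a system, because a quasiparticle can cross many barriers coherently.

In this paper, we supply that extension and use it to compare $j_c$ with $j_J$ to all orders, for each configuration of the disorder. For a gap that commutes with the normal-state Hamiltonian we find
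\begin{equation}
\frac{j_J}{3(1+4\epsilon)}\le j_c\le(4+2\sqrt2)\,j_J ,
\label{eq:main}
\end{equation}
where $\epsilon$ is the hopping in units of the gap. The constants do not depend on the temperature, the band structure, or the size of the crystal. For the wider class of sign-preserving scattering we obtain the same lower bound, an upper bound that tends to $j_J$ at $T_c$ [Eq.~(\ref{eq:upperS})], an error bound for the second-order theory [Eq.~(\ref{eq:weak})], and a two-sided bound on the free energy [Eq.~(\ref{eq:XY})]. Solvable examples then show how far these results could be improved.

{\it Penetration depth and critical current of the stack.}
Consider $M\ge2$ layers of area ${\cal A}$, each with finitely many orbitals. The normal-state Hamiltonian is a real symmetric matrix $h=h_0+h_\perp$, where $h_0$ acts within the layers and $h_\perp$ connects adjacent ones. Both are otherwise arbitrary, so $h_\perp$ includes the direct and impurity-assisted hopping of Ref.~\cite{RK}. The singlet gap $\Delta$ is a real symmetric matrix acting within the layers. As in Ref.~\cite{RK}, it is an input and is not recomputed in the presence of the current. We do not treat retarded boson-assisted hopping.

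Let $Z$ be the layer index operator. A uniform vector potential $A_z$ is equivalent to a phase step $\varphi=2edA_z/\hbar c$ between successive layers. With $U=e^{i\varphi Z}$, the Nambu Hamiltonian and the free energy are
\begin{gather}
H(\varphi)=\begin{pmatrix}h&U\Delta\\ \Delta U^\dagger&-h\end{pmatrix},\\
\cF(\varphi)=-T\Tr\ln\left[2\cosh(H/2T)\right].
\end{gather}
We set $k_B=1$ and take $T>0$, with $T=0$ understood as a limit. The current density, averaged over the barriers, is $j(\varphi)=2e\cF'(\varphi)/[\hbar{\cal A}(M-1)]$, and $j_c=\max_\varphi|j(\varphi)|$. London's equation defines $\lambda_c$ through $j'(0)=j_J$. Hence
\begin{equation}
j(\varphi)/j_J=\cF'(\varphi)/K,\qquad K\equiv\cF''(0).
\end{equation}

We use two conditions on the gap.

(C) {\it Commuting gap:} $[\Delta,h]=0$. This holds for isotropic $s$-wave pairing with any disorder. It holds for $d$-wave pairing in clean identical layers with direct hopping. It also holds in the specular limit of impurity-assisted hopping used in Ref.~\cite{RK}, where the hopping changes only $|{\bf k}|$ and $\Delta_{\bf k}$ depends only on the direction of ${\bf k}$.

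(S) {\it Sign-preserving scattering:} $\Delta=\Sigma|\Delta|$, where $\Sigma=\Sigma^\dagger=\Sigma^{-1}$ commutes with $h$, $Z$, and $\Delta$. This weaker condition allows any gap anisotropy, nodes, unpaired orbitals, and arbitrary scattering among states whose gaps have the same sign.

We assume (S) unless stated otherwise. Applying $\Sigma$ to the hole component replaces $\Delta$ by $|\Delta|$, so we may take $\Delta\ge0$. We may even take $\Delta>0$, because at $T>0$ the quantities that we bound are continuous under $\Delta\to\Delta+0^+$.

The hopping strength $\epsilon$ is the least number such that
\begin{equation}
-\epsilon|\Delta|\le h_\perp\le\epsilon|\Delta| ,
\end{equation}
and is infinite if there is none. For an isotropic gap and site-to-site amplitudes $t_{im}$, $\epsilon\le2\max|t_{im}|/\Delta$. For a $d$-wave gap, $\epsilon$ is finite when the hopping has the cuprate form factor $(\cos k_x-\cos k_y)^2$ \cite{form}.

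Throughout, $X_\varphi=UXU^\dagger$ and $\dot X=i[Z,X]$, with $U$ and $Z$ acting equally on both components of a doubled space. The operator and Hilbert-Schmidt norms are $\|X\|$ and $\|X\|_2$, and $\sum_\omega$ runs over $\omega_l=(2l+1)\pi T$ with $l\ge0$.

{\it Free energy to all orders.}
At each frequency define
\begin{gather}
A=\Delta^{-1/2}(h-i\omega)\Delta^{-1/2}=A_0+a,\\
\Gamma=\begin{pmatrix}1\\A\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}-A^\dagger\\1\end{pmatrix},
\end{gather}
where $a=\Delta^{-1/2}h_\perp\Delta^{-1/2}$, so that $\|a\|\le\epsilon$. A subscript 0 on these matrices refers to uncoupled layers. Let $P$ be the orthogonal projector onto the range of $\Gamma$. With $n=(\Gamma^\dagger\Gamma)^{-1/2}$ and $\tilde n=(\Lambda^\dagger\Lambda)^{-1/2}$, the matrices $\Gamma n$ and $\Lambda\tilde n$ are isometries onto the range and the kernel of $P$.

Conjugation by ${\rm diag}(1,U)$ brings $H$ to the form
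\begin{equation}
H=\begin{pmatrix}h&\Delta\\ \Delta&-h_\varphi\end{pmatrix},
\label{eq:Hgauge}
\end{equation}
whence $|\det(H-i\omega)|=(\det\Delta)^2|\det\Gamma_\varphi^\dagger\Gamma|$. Dividing by the value at $\varphi=0$ leaves the product of the singular values of $(\Gamma n)_\varphi^\dagger\Gamma n$. These are the cosines of the principal angles $\vartheta_j(\omega,\varphi)$ between the ranges of $P$ and $P_\varphi$. The product formula for $\cosh$ therefore gives
\begin{equation}
\cF(\varphi)-\cF(0)=-T\sum_{\omega,j}\ln\cos^2\vartheta_j .
\label{eq:angles}
\end{equation}
The sines are the singular values of $(\Lambda\tilde n)^\dagger_\varphi\Gamma n=\tilde n_\varphi(a-a_\varphi)n$. The determinant used here is a form of the scattering determinant of Refs.~\cite{BB,Akh}. If $Z$ takes only two values, Eq.~(\ref{eq:angles}) is Akhmerov's representation, with $\sin^2\vartheta_j$ equal to a transmission eigenvalue times $\sin^2(\varphi/2)$. In a stack the angles have no such simple dependence on $\varphi$, and we control them by three estimates.

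First, let $P^{(r)}$ be the part of $P$ that shifts the layer index by $r$. Since $\sum_j\sin^2\vartheta_j=\frac12\|P-P_\varphi\|_2^2$,
\begin{equation}
Q(\varphi)\equiv T\sum_{\omega,j}\sin^2\vartheta_j=\sum_{r\ge1}J_r(1-\cos r\varphi),
\label{eq:Q}
\end{equation}
with $J_r=2T\sum_\omega\|P^{(r)}\|_2^2\ge0$. This is the energy of a ferromagnetic $XY$ model. It agrees with Eq.~(\ref{eq:angles}) to order $\varphi^2$, so $K=\sum_rr^2J_r$. From $|\sin rx|\le r|\sin x|$ we get
\begin{equation}
Q\le2K\sin^2(\varphi/2),\qquad |Q'|\le K|\sin\varphi| .
\label{eq:QK}
\end{equation}
The same expansion gives
\begin{gather}
K=2T\sum_\omega\kappa,\nonumber\\
\kappa=\|\tilde n\dot an\|_2^2=\Tr[F(i\omega)vF(-i\omega)v],
\label{eq:K}
\end{gather}
where $v=i[h,Z]$ and $F(i\omega)=\Delta^{-1/2}n^2\Delta^{-1/2}$ is, up to sign, the Gor'kov propagator of the coupled stack. Exact expressions of this kind for the stiffness are known \cite{stiff}. Replacing $F$ by the propagator of uncoupled layers returns the direct and impurity-assisted terms of Ref.~\cite{RK}.

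Second, each nonzero angle belongs to a plane, and different planes are orthogonal \cite{math}. Each plane has an orthonormal frame $(\xi,\eta)$ with $P\xi=\xi$ and $P\eta=0$, and a corresponding frame $(\xi',\eta')$ for $P_\varphi$. They are related by $\xi=\xi'\cos\vartheta+\eta'\sin\vartheta$ and $\eta=\eta'\cos\vartheta-\xi'\sin\vartheta$. Here $\xi$ is an eigenvector of the Hermitian matrix $P(1-P_\varphi)P$ with eigenvalue $\sin^2\vartheta$. By Rellich's theorem \cite{math}, its eigenvalues and eigenvectors can be chosen analytic in $\varphi$ or in $\omega$. First-order perturbation theory gives
\begin{equation}
d\vartheta={\rm Re}\langle\eta|dP|\xi\rangle-{\rm Re}\langle\eta'|dP_\varphi|\xi'\rangle ,
\label{eq:dtheta}
\end{equation}
and differentiating $(1-P)\Gamma=0$ gives
\begin{equation}
(1-P)\,dP\,P=\Lambda\tilde n^2\,dA\,n^2\Gamma^\dagger .
\label{eq:dP}
\end{equation}
When $\varphi$ varies, only $P_\varphi$ moves. The $\partial_\varphi\vartheta_j$ are then bounded by distinct matrix elements of an operator of Hilbert-Schmidt norm $\sqrt\kappa$, so
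\begin{equation}
\sum_j(\partial_\varphi\vartheta_j)^2\le\kappa .
\label{eq:speed}
\end{equation}

Third, write $\xi=\Gamma u$ and $\eta'=\Lambda_\varphi w$, and put $\mu=\omega/\|\Delta\|$ and $B=A+i\mu$. Then $\sin\vartheta=\langle w|Bu\rangle-\langle B_\varphi^\dagger w|u\rangle$. Because ${\rm Im}\langle u|Au\rangle\le-\mu\|u\|^2$, we have $(1+\mu^2)\|u\|^2+\|Bu\|^2\le\|\xi\|^2=1$. The same holds for $w$ and $B_\varphi^\dagger w$. The Cauchy-Schwarz inequality gives $\sin\vartheta\le(1+\mu^2)^{-1/2}$, or
\begin{equation}
\tan\vartheta_j\le\|\Delta\|/\omega .
\label{eq:tan}
\end{equation}

Now differentiate Eqs.~(\ref{eq:angles}) and (\ref{eq:Q}) to obtain $\cF'-Q'=2T\sum\tan\vartheta_j\sin^2\vartheta_j\,\partial_\varphi\vartheta_j$. By Eqs.~(\ref{eq:speed}) and (\ref{eq:QK}),
\begin{equation}
|\cF'-Q'|\le\beta\sqrt{2KQ}\le2\beta K,
\label{eq:FQ}
\end{equation}
where $\beta=\sup_{\omega,j}\sin\vartheta_j\tan\vartheta_j$. Inserting Eq.~(\ref{eq:tan}) and $|Q'|\le K$ yields
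\begin{equation}
j_c\le\left(1+\frac{2\gamma^2}{\sqrt{1+\gamma^2}}\right)j_J,\qquad\gamma=\frac{\|\Delta\|}{\pi T}.
\label{eq:upperS}
\end{equation}
This holds under (S) for hopping of any strength. The prefactor tends to its best possible value, unity, as $\Delta/T\to0$. It diverges as $T\to0$, because the current can close the quasiparticle gap and drive an angle to $\pi/2$.

{\it Upper bound at all temperatures.}
We now assume (C) and remove this divergence. The problem splits into the eigenspaces of $\Delta$, and $\cF$, $K$, and $Q$ are sums over these blocks. Consider one block and choose units with $\Delta=1$. Then $n^2=\tilde n^2=R(\omega)\equiv(h^2+1+\omega^2)^{-1}$.

Let $b$ run over an orthonormal eigenbasis of $h$, and let $E_b\ge1$ be the corresponding eigenvalue of $\sqrt{1+h^2}$. Define $W=h-h_\varphi$ and
\begin{equation}
k_b=2T\sum_\omega\frac{R(\omega)}{E_b^2+\omega^2}.
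\end{equation}
Equations (\ref{eq:K}) and (\ref{eq:Q}) become
\begin{equation}
\begin{split}
K&=\sum_b\langle vb|k_b|vb\rangle,\\
2Q&=\sum_b\langle Wb|(k_b)_\varphi|Wb\rangle .
\end{split}
\label{eq:KQb}
\end{equation}

In Eq.~(\ref{eq:Hgauge}) an increment of $\varphi$ can be gauged into the electron block. Hence $\cF'=-\Tr[vf(H)_{11}]$, where the subscripts label Nambu blocks and
\begin{equation}
f(E)=\frac12\tanh\frac E{2T}=2T\sum_\omega\frac E{E^2+\omega^2}.
\end{equation}
We write $f(E)=Ef(E_b)/E_b-\Phi_b(E)(E^2-E_b^2)$, with
\begin{equation}
\Phi_b(E)=2T\sum_\omega\frac1{E_b^2+\omega^2}\,\frac E{E^2+\omega^2}.
\end{equation}
Direct multiplication gives $(H^2-E_b^2)(b,0)^T=(0,Wb)^T$. Also $\langle b|v|b\rangle=0$, since $v$ is a commutator with $h$. Therefore
\begin{equation}
\cF'=\sum_b\langle vb|\Phi_b(H)_{12}|Wb\rangle .
\label{eq:current}
\end{equation}
We treat the high and low frequencies in $\Phi_b$ differently.

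For $\omega\ge1$, put $\Omega=\sqrt{1+\omega^2}$ and $\rho=\omega/\Omega$. The $12$ block of $(H\mp i\omega)^{-1}$ is the inverse of $D_\pm=\Omega^2+h_\varphi h\pm i\omega W$. The matrices
\begin{equation}
V_\pm=R_\varphi^{1/2}(h_\varphi\pm i\Omega)(h\mp i\Omega)R^{1/2}
\end{equation}
are unitary, so $V_-^\dagger V_+=e^{2iX}$ with $X$ Hermitian. Then
\begin{align}
R_\varphi^{1/2}D_\pm R^{1/2}&=\tfrac12(V_++V_-)\pm\tfrac\rho2(V_+-V_-)\nonumber\\
&=V_-e^{iX}(\cos X\pm i\rho\sin X).
\end{align}
The mean of the two inverses is $\cos X/(\cos^2X+\rho^2\sin^2X)$ times a unitary matrix. Its norm is at most 1 because $\rho^2\ge1/2$. Thus, for $\omega\ge1$ and any vectors $x$ and $y$,
\begin{equation}
\left|\langle x|\Big(\frac H{H^2+\omega^2}\Big)_{12}|y\rangle\right|^2\le\langle x|R|x\rangle\langle y|R_\varphi|y\rangle .
\label{eq:high}
\end{equation}

The frequencies below 1 must be summed before they are estimated. With $\hat\omega=\max(\omega,1)$,
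\begin{gather}
\Phi_b(E)=2T\sum_\omega\frac1{E_b^2+\omega^2}\frac E{E^2+\hat\omega^2}+\frac{r_b(E)}{E^2+1},\label{eq:split}\\
r_b(E)=2T\sum_{\omega<1}\frac{1-\omega^2}{E_b^2+\omega^2}\,\frac E{E^2+\omega^2}.
\end{gather}
The remainder vanishes if $\pi T\ge1$. Otherwise $|f|\le1/2$ gives
\begin{equation}
|r_b(E)|\le(1-\pi^2T^2)/2E_b^2 .
\label{eq:r}
\end{equation}
For $\psi=(u,w)^T$ we have
\begin{align}
\langle\psi|H^2+1|\psi\rangle&\ge\|hu+w\|^2+\|w\|^2+\|u\|^2\nonumber\\
&\ge\tfrac12\langle u|h^2+2|u\rangle .
\end{align}
Minimizing over $w$ and inverting gives the first of the bounds
\begin{equation}
\begin{split}
[(H^2+1)^{-1}]_{11}&\le2R(1),\\
[(H^2+1)^{-1}]_{22}&\le2R_\varphi(1),
\end{split}
\label{eq:diag}
\end{equation}
and the second follows in the same way.

It remains to compare $R(1)$ with $k_b$. On an eigenvector of $\sqrt{1+h^2}$ with eigenvalue $E$,
\begin{align}
E_b^2k_b&\ge2T\sum_\omega\frac1{(1+\omega^2)(E^2+\omega^2)}\nonumber\\
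&=\frac{f(1)-f(E)/E}{E^2-1}\ge\frac{\chi(1/2T)}{2E(E+1)} .
\end{align}
Here $\chi(s)=\tanh s-s\,{\rm sech}^2s$ is increasing, and we used $-(f/E)'=\chi(E/2T)/2E^2$. Since $1-\chi(s)\le(2+4s)e^{-2s}<s^{-2}$, we have $\chi(1/2T)\ge1-\pi^2T^2$. Since also $2E(E+1)\le(1+\sqrt2)(1+E^2)$,
\begin{equation}
(1-\pi^2T^2)E_b^{-2}R(1)\le(1+\sqrt2)\,k_b .
\label{eq:Rk}
\end{equation}

Let $N^2=\langle x|k_b|x\rangle\langle y|(k_b)_\varphi|y\rangle$. By Eq.~(\ref{eq:high}) and $R(\hat\omega)\le R(\omega)$, the sum in Eq.~(\ref{eq:split}) contributes at most $N$ to $|\langle x|\Phi_b(H)_{12}|y\rangle|$. By Eqs.~(\ref{eq:r}), (\ref{eq:diag}), and (\ref{eq:Rk}), the remainder contributes at most $(1+\sqrt2)N$. We insert this in Eq.~(\ref{eq:current}), use Eq.~(\ref{eq:KQb}), and apply the Cauchy-Schwarz inequality to the sums over $b$ and over the blocks. The result is $|\cF'|\le(2+\sqrt2)\sqrt{2KQ}$, and Eq.~(\ref{eq:QK}) turns it into
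\begin{equation}
|j(\varphi)|\le(4+2\sqrt2)\,j_J\,|\sin(\varphi/2)| .
\label{eq:upperC}
\end{equation}

This proves the upper half of Eq.~(\ref{eq:main}). The size of the gap has dropped out, so nodes cause no difficulty. Neither the size nor the range of the hopping was used. Equation (\ref{eq:upperC}) also shows that the nonlinear supercurrent never exceeds $2+\sqrt2$ times its London value $j_J\varphi$.

{\it Lower bound and weak hopping.}
We return to condition (S). Since $a$ connects adjacent layers, $a_\varphi=a\cos\varphi+\dot a\sin\varphi$. Hence $\|\dot a\|\le\epsilon$ and $\|a_\varphi-a\|\le\epsilon|\varphi|$. The identity $\|\tilde n^{-1}w\|=\|\Lambda w\|$ and the triangle inequality give $\|\tilde n_\varphi^{-1}\tilde n\|\le1+\epsilon|\varphi|$, so
\begin{equation}
\sum_j\sin^2\vartheta_j\ge\frac{\|\tilde n(a_\varphi-a)n\|_2^2}{(1+\epsilon|\varphi|)^2}.
\end{equation}
The left side is even in $\varphi$. The average of the numerator over $\pm\varphi$ is at least $\kappa\sin^2\varphi$. Using $-\ln\cos^2\vartheta\ge\sin^2\vartheta$, we find for $\varphi>0$
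\begin{equation}
\max|\cF'|\ge\frac{Q(\varphi)}\varphi\ge\frac{K\sin^2\varphi}{2\varphi(1+\epsilon\varphi)^2}.
\end{equation}
Choose $\varphi=1/(1+\epsilon)$. Then $\sin^2\varphi\ge2\varphi^2/3$, and $(1+2\epsilon)^2\le(1+\epsilon)(1+4\epsilon)$ gives
\begin{equation}
j_c\ge\frac{j_J}{3(1+4\epsilon)} ,
\label{eq:lower}
\end{equation}
which completes Eq.~(\ref{eq:main}).

For $\epsilon\le1/4$ we can say more. In this case $\sin\vartheta_j\le2\epsilon$, and Eq.~(\ref{eq:FQ}) gives $|\cF'-Q'|\le9.3\,\epsilon^2K$.

To estimate the higher harmonics of $Q$, write Eq.~(\ref{eq:dP}) as $\dot P=C+C^\dagger$. Here $C=(\Lambda^+)^\dagger\dot a\,\Gamma^+$, with $\Gamma^+=n^2\Gamma^\dagger$ and $\Lambda^+=\tilde n^2\Lambda^\dagger$. Let $C_0$ be the same expression with $\Gamma_0$ and $\Lambda_0$. It connects adjacent layers only. One checks that $\Gamma_0^+=\Gamma^+(1+Y)$, where
\begin{equation}
Y=(\Gamma-\Gamma_0)\Gamma_0^+-P(1-P_0).
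\end{equation}
Each term has norm at most $\epsilon$, the second because $\|P(1-P_0)\|=\|\tilde n_0an\|$. They act on orthogonal subspaces, so $\|Y\|\le\sqrt2\epsilon$. The same holds for $\Lambda^+$. Therefore
\begin{equation}
\|C-C_0\|_2\le[(1+\sqrt2\epsilon)^2-1]\sqrt\kappa\le\tfrac{10}3\epsilon\sqrt\kappa .
\end{equation}
It follows that $\sum_{|r|\ge2}r^2\|P^{(r)}\|_2^2\le\frac{400}9\epsilon^2\kappa$, or $\sum_{r\ge2}r^2J_r\le\frac{200}9\epsilon^2K$. For $r\ge2$ we have $|r\sin r\varphi-r^2\sin\varphi|\le\frac32r^2$, so $|Q'-K\sin\varphi|\le\frac{100}3\epsilon^2K$. Adding the two errors,
\begin{equation}
|j(\varphi)-j_J\sin\varphi|\le43\,\epsilon^2j_J\qquad(\epsilon\le1/4).
\label{eq:weak}
\end{equation}
The relation of Ref.~\cite{RK} thus holds with a relative error of order $\epsilon^2$, uniformly in temperature, disorder, and system size.

If the hopping does not vanish at the nodes, $\epsilon$ is infinite. Under (C) one can still compute $\epsilon$ on any set of blocks away from the nodes. If these carry a fraction $\alpha$ of $K$, Eq.~(\ref{eq:lower}) holds with $\alpha j_J$ in place of $j_J$, because every block contributes a nonnegative term to $Q$. By Eq.~(\ref{eq:upperC}), the remaining blocks add at most $8(1-\alpha)j_J$ to the right side of Eq.~(\ref{eq:weak}).

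{\it Comparison with the $XY$ model.}
Under (S) alone we have not obtained a temperature-independent upper bound on the peak current at strong hopping. We can obtain one for the free energy. For two terminals, Akhmerov \cite{Akh} limited how fast a transmission eigenvalue can vary with $\omega$ and compared each channel with the fastest allowed variation. We adapt both ideas to the principal angles.

When $\omega$ varies, $dA=-i\Delta^{-1}d\omega$. Write $\xi=\Gamma u$ and $\eta=\Lambda w$, and let $\tau_2$ be the second Pauli matrix. Then $\langle\xi|\tau_2|\xi\rangle=-2\omega\langle u|\Delta^{-1}|u\rangle$ and $\langle\eta|\tau_2|\eta\rangle=2\omega\langle w|\Delta^{-1}|w\rangle$. Equation (\ref{eq:dP}) gives
\begin{align}
\omega|\langle\eta|\partial_\omega P|\xi\rangle|&=\omega|\langle w|\Delta^{-1}|u\rangle|\nonumber\\
&\le\tfrac14\Tr[\tau_2(\eta\eta^\dagger-\xi\xi^\dagger)],
\end{align}
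and likewise for the primed frame. The matrix $\eta\eta^\dagger-\xi\xi^\dagger+\eta'\eta'^\dagger-\xi'\xi'^\dagger$ is a sum of two reflections of one plane, and its nonzero eigenvalues are $\pm2\cos\vartheta$. Equation (\ref{eq:dtheta}) therefore gives $\omega|\partial_\omega\vartheta|\le\cos\vartheta$.

In terms of $y=\tan(\pi/4-\vartheta/2)\in(0,1]$, this reads $|d\ln y/d\ln\omega|\le1$. Along each branch, $y_l=y(\omega_l)$ obeys
\begin{equation}
\frac{y_{l+1}}{2l+3}\le\frac{y_l}{2l+1},
\label{eq:yl}
\end{equation}
and $y_l\to1$ by Eq.~(\ref{eq:tan}). Define
\begin{equation}
s(y)=\Big(\frac{1-y^2}{1+y^2}\Big)^2,\qquad L(y)=2\ln\frac{1+y^2}{2y},
\end{equation}
so that $s=\sin^2\vartheta$ and $L=-\ln\cos^2\vartheta$, and set both to zero for $y\ge1$. We show that $\sum_lg(y_l)\ge0$ for $g=3s-L$. Since $g=3s+\ln(1-s)$, it increases up to the point $y_*$ where $s=2/3$ and then decreases to zero.

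We may sort the values $y_l<1$ in increasing order, padding with ones, without losing Eq.~(\ref{eq:yl}). Indeed, among the $l+1$ smallest values, the last to occur has an index of at least $l$. Its successor is not among them and exceeds it by a factor of at most $(2l+3)/(2l+1)$.

If every $y_l>y_*$, all terms are nonnegative. Otherwise let $m$ be the last index with $y_m\le y_*$, and put $p=y_m/(2m+1)$. For $l\le m$ we have $(2l+1)p\le y_l\le y_*$. For $l>m$ we have $y_*<y_l\le(2l+1)p$. In both cases $g(y_l)\ge g[(2l+1)p]$.

If $p\ge1/5$, all these terms are nonnegative, because $g(1/5)>0$. If $p<1/5$, we regard their sum as a midpoint rule of step $2p$. The function $L$ is convex, so $2p\sum L\le\int_0^1L\,dy=\pi-2$. The function $s'$ is continuous, vanishes at 0 and 1, has one minimum between them, and obeys $|s'|\le2$. The positive part of $s''$ thus has integral at most 2. The error kernel of the midpoint rule lies between 0 and $p^2/2$, so
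\begin{equation}
2p\sum s\ge\int_0^1s\,dy-p^2\ge2-\frac\pi2-\frac1{25}.
\end{equation}
Three times the right side is $1.167\ldots$, which exceeds $\pi-2$. This proves the claim.

Summing over branches, we arrive at
\begin{equation}
Q(\varphi)\le\cF(\varphi)-\cF(0)\le3\,Q(\varphi)
\label{eq:XY}
\end{equation}
at every temperature and hopping strength. In particular, the mean of $j$ over $[0,\varphi]$ is at most $3j_J(1-\cos\varphi)/\varphi$. The proof uses only that $U$ is unitary and commutes with $\Delta$. It therefore applies to arbitrary layer phases $\theta_m$, with $Q=\sum_{m<m'}J_{mm'}[1-\cos(\theta_m-\theta_{m'})]$ and $J_{mm'}=2T\sum_\omega\|P_{mm'}\|_2^2$, where $P_{mm'}$ is the block of $P$ joining layers $m$ and $m'$.

{\it Limits of the bounds.}
We give three examples, all at $T\to0$ and with the orbitals at the Fermi level.

First take two layers with one orbital each, joined by a hopping $t$. Then
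\begin{equation}
\cF_t(\varphi)=-\sum_\pm\sqrt{\Delta^2+t^2\pm2t\Delta\sin(\varphi/2)} .
\end{equation}
At $t=\Delta$ this is $-2\sqrt2\Delta\cos(\varphi/4)$ for $|\varphi|<\pi$, so $j_c=2\sqrt2\,j_J$. The best upper constant in Eq.~(\ref{eq:main}) thus lies between $2\sqrt2$ and $4+2\sqrt2$. We have not determined it.

Next take an infinite chain of such layers with $t\gg\Delta$, so that $\epsilon=2t/\Delta$. For $0\le\varphi\le\pi$ put $e_k=2t\cos(\varphi/2)\cos k$, $w_k=2t\sin(\varphi/2)\sin k$, and $E_k=(e_k^2+\Delta^2)^{1/2}$. The free energy per layer is $-(2/\pi)\int_0^{\pi/2}\max(E_k,w_k)\,dk$. Let $q$ solve $w_q=E_q$, with $q=\pi/2$ if there is no solution. Then
\begin{equation}
\pi\cF'=\int_0^q\frac{e_k}{E_k}\frac{dw_k}{dk}\,dk-e_q .
\end{equation}
Since $e_k/E_k$ is decreasing and at most 1, we have $0\le\pi\cF'\le w_q-e_q\le\Delta$, while $K\simeq t/\pi$. Hence $j_c\lesssim2j_J/\epsilon$. This is the familiar depairing limit \cite{Bardeen}, and it shows that the power of $\epsilon$ in Eq.~(\ref{eq:lower}) cannot be improved.

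Finally, add to the first example, at $t=\Delta$, a second pair of orbitals with gaps of opposite sign, joined by $t'<\Delta$. This violates (S). The new pair contributes $\cF_{t'}(\varphi+\pi)$, so
\begin{equation}
K=\frac\Delta{4\sqrt2}-\frac{t'^2\Delta}{2(\Delta^2-t'^2)} .
\end{equation}
As $t'$ grows, $K$ passes through zero. The new pair carries no current at $\varphi=\pi$, so $\max\cF'\ge\Delta/2$ throughout. Without a condition on the sign of the gap, $j_c\lambda_c^2$ is therefore unbounded.

{\it Relation to experiment.}
For $d=1.2$ nm and $\lambda_c=1\,\mu$m, which are representative of fully oxygenated $\rm YBa_2Cu_3O_{7-\delta}$, Eq.~(\ref{eq:jJ}) gives $j_J\approx2\times10^7$ A/cm$^2$. The hopping in this compound need not be small compared with the gap. Within the model, Eq.~(\ref{eq:upperC}) shows that $\lambda_c$ still limits $j_c$, with no knowledge of the hopping amplitudes. For weakly coupled compounds, Eq.~(\ref{eq:weak}) bounds the error made in converting one measurement into the other.

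Vortices, heating, and suppression of the gap by the current can all reduce a measured $j_c$, so the upper bounds are the ones suited to experimental tests. A value above Eq.~(\ref{eq:upperS}) would point to physics outside our assumptions, such as sign-reversing or inelastic scattering. It could not be explained by higher orders of static, sign-preserving hopping. We note that the Lorentzian matrix element of Ref.~\cite{RK}, at finite width, contains some scattering across the nodes. It satisfies (S) only when that part is neglected.

{\it Summary.}
We have expressed the free energy of a disordered stack of BCS layers through the principal angles between two subspaces, extending the two-terminal transmission representation to a bulk crystal. For a commuting gap, the second-order relation $j_c\propto1/\lambda_c^2$ becomes the two-sided inequality (\ref{eq:main}), valid for any static hopping and at any temperature. For sign-preserving scattering in general, the current is sinusoidal up to a relative error of order $\epsilon^2$, and the phase-dependent free energy is always within a factor of three of that of an $XY$ model. The optimal constants, the extension of Eq.~(\ref{eq:upperC}) from (C) to (S), and the retarded boson-assisted channel remain open.

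\begin{thebibliography}{99}
\bibitem{KM} R. Kleiner and P. M\"uller, Phys. Rev. B {\bf 49}, 1327 (1994).
\bibitem{LD} W. E. Lawrence and S. Doniach, in {\it Proceedings of the 12th International Conference on Low Temperature Physics}, edited by E. Kanda (1971), p. 361.
\bibitem{RK} R. J. Radtke and V. N. Kostur, arXiv:cond-mat/9509159.
\bibitem{Rojo} A. G. Rojo and K. Levin, Phys. Rev. B {\bf 48}, 16861 (1993); R. J. Radtke and K. Levin, arXiv:cond-mat/9410031.
\bibitem{later} P. J. Hirschfeld, S. M. Quinlan, and D. J. Scalapino, Phys. Rev. B {\bf 55}, 12742 (1997); D. E. Sheehy, T. P. Davis, and M. Franz, Phys. Rev. B {\bf 70}, 054510 (2004).
\bibitem{Been} C. W. J. Beenakker, Phys. Rev. Lett. {\bf 67}, 3836 (1991).
\bibitem{AK} G. B. Arnold and R. A. Klemm, arXiv:cond-mat/0001272.
\bibitem{Titov} M. Titov, Ph. Jacquod, and C. W. J. Beenakker, Phys. Rev. B {\bf 65}, 012504 (2001).
\bibitem{Akh} A. R. Akhmerov, {\it Transmission representation of the Josephson free energy beyond the short-junction limit}, arXiv:2610.18980.
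\bibitem{form} S. Chakravarty, A. Sudb\o, P. W. Anderson, and S. Strong, Science {\bf 261}, 337 (1993); T. Xiang and J. M. Wheatley, Phys. Rev. Lett. {\bf 77}, 4632 (1996).
\bibitem{BB} P. W. Brouwer and C. W. J. Beenakker, Chaos Solitons Fractals {\bf 8}, 1249 (1997).
\bibitem{stiff} P. G. de Gennes, {\it Superconductivity of Metals and Alloys} (Benjamin, New York, 1966); L. Liang, T. I. Vanhala, S. Peotta, T. Siro, A. Harju, and P. T\"orm\"a, Phys. Rev. B {\bf 95}, 024515 (2017).
\bibitem{math} P. R. Halmos, Trans. Amer. Math. Soc. {\bf 144}, 381 (1969); T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Sec. II.6.
\bibitem{Bardeen} J. Bardeen, Rev. Mod. Phys. {\bf 34}, 667 (1962).
\end{thebibliography}
\end{document}
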